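\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\title{Lipschitz classification of complex double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two isolated complex hypersurface singularities can be bi-Lipschitz homeomorphic without having the same embedded topological type. We prove that this cannot happen, in any dimension, if one of them has multiplicity two. The two hypersurfaces are then ambient bi-Lipschitz equivalent, their equations are Lipschitz contact equivalent, and so are the residual parts given by the splitting lemma. The corank and the contact class of the residual part form a complete invariant. When the Hessians have rank at least two, the inner metric already carries all this information.
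\end{abstract}
\maketitle

\section{Introduction}

There are four natural ways to compare hypersurface singularities by bi-Lipschitz maps. From the weakest to the strongest, one can use the inner metric of the zero set, its outer metric, its embedding in the ambient space, or the size of its equation (contact equivalence). For reduced plane curves the last three relations coincide with equisingularity; this goes back to Pham and Teissier, see Neumann--Pichon \cite{NPcurves} and Birbrair--Fernandes--Grandjean \cite{BFG}. The coincidence ends with curves. Neumann and Pichon \cite{NP} found two isolated singularities in $\C^3$ with the same outer geometry and different embedded topological types.

The classification of function germs is usually carried out up to the addition of squares. Every singularity is thereby represented by a \emph{double point} $f(x)+z_1^2+\dots+z_p^2=0$, where the \emph{residual part} $f$ has multiplicity at least three. In their classification of Lipschitz simple germs, Nguyen, Ruas and Trivedi \cite{NRT} pointed out that no Lipschitz counterpart of the uniqueness of $f$ was available. They proved that the bi-Lipschitz right class of the function determines the corank, the multiplicity of $f$, and the Lipschitz type of the critical set of the initial form of $f$. Later Fernandes, Jelonek and Sampaio showed that the corank depends only on the ambient Lipschitz type of the zero set (see the account in \cite{Sam26}). In the topological category, a counterexample to the invariance of multiplicity two has been announced in \cite{OAI}.

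In this article we start from the zero set as an abstract metric space. Our main result, Theorem \ref{main}, says that \emph{for isolated double points of any dimension, the outer, ambient and contact classifications coincide, and reduce to the contact classification of the residual parts. For Hessians of rank at least two, they also coincide with the inner classification.} Thus, among the latter germs, lengths of curves on the hypersurface determine the Milnor number, the embedded topological type, and the ambient Lipschitz type of both $\{f+\sum z_i^2=0\}$ and $\{f=0\}$. Conversely, the contact classification of \emph{all} isolated hypersurface singularities is a special case of the inner classification (Corollary \ref{stable}).

In Section \ref{corank} we prove that multiplicity two and the corank are outer invariants of hypersurfaces. This removes the ambient hypothesis from the theorem of Fernandes, Jelonek and Sampaio.

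The main difficulty is to construct a homeomorphism of the $x$-space. A bi-Lipschitz map between double points only induces a map $\psi$ of that space which need not be continuous or injective. We find a scale, varying with the point, at which the defects of $\psi$ are negligible while the residual parts still look affine. Rescaling gives genuine local equivalences close to $\psi$, and infinitely many of them have to be glued with uniform constants. The gluing is the subject of Section \ref{gluing}. It rests on a form of Sullivan's deformation theorem for Lipschitz embeddings \cite{Sul}, of which we give a direct proof. In Section \ref{residual} we deduce that the outer geometry of any double point, isolated or not, determines the contact class of its residual part.

Section \ref{suspension} goes in the opposite direction. This is not formal, since the unit in a contact equivalence need not be Lipschitz and may spiral around the zero set. The classification is stated and proved in Section \ref{classification}, where we also show that it fails for some non-isolated double points. Right equivalence, which has continuous moduli, is not treated here.

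Throughout, $|\cdot|$ is the Euclidean norm, $B(x,r)$ is an open ball, and $N_r(A)$ is the open $r$-neighbourhood of $A$. For non-negative functions, $a\lesssim b$ means $a\le Cb$ for a constant $C$, and $a\sim b$ means $a\lesssim b\lesssim a$. Estimates for germs are meant near the origin. Derivatives of Lipschitz functions are taken almost everywhere.

\section{Preliminaries}

Let $\m_n$ be the ideal of holomorphic germs $(\C^n,0)\to(\C,0)$, and let $V(f)$ be the zero set of $f$. Two set germs are \emph{outer} (resp.\ \emph{inner}) \emph{equivalent} if they are bi-Lipschitz homeomorphic for the Euclidean (resp.\ length) distance. They are \emph{ambient equivalent} if a bi-Lipschitz homeomorphism germ of the ambient space takes one onto the other. A \emph{contact equivalence} between $f,g\in\m_n$ is a bi-Lipschitz homeomorphism germ $h$ of $(\C^n,0)$ with
$$|f\circ h|\sim|g|.$$

A \emph{double point} is a germ $V(F)$ with $F$ reduced of multiplicity two. By the splitting lemma (the Morse lemma with parameters), in suitable coordinates
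$$F(x,z)=f(x)+Q(z),\qquad Q(z)=z_1^2+\dots+z_p^2,\quad f\in\m_n^3 .$$
We call $p\ge1$ the \emph{rank}, $n$ the \emph{corank} and $f$ the \emph{residual part}.

We need the following results of Sampaio \cite{Sam} and Fernandes--Sampaio \cite{FS}; see also \cite{BFS}.

\begin{thm}\label{known}
(i) A complex analytic germ which is outer equivalent to a smooth germ is smooth.

(ii) Let $F,G$ be reduced, with $V(F)$ and $V(G)$ outer equivalent. Then their tangent cones are outer equivalent, and the irreducible factors of their initial forms have the same list of exponents.
\end{thm}

By (i), an outer equivalence preserves regular points, and hence irreducible components.

We use three standard facts without further comment. If holomorphic functions $P_\nu$ converge locally uniformly to $P\not\equiv0$, then $V(P)$ is the limit of the sets $V(P_\nu)$ (Hurwitz). Maps which fix $0$ and are $L$-bi-Lipschitz, up to additive errors tending to zero on bounded sets, have a subsequence converging locally uniformly to an $L$-bi-Lipschitz map (Arzel\`a--Ascoli). Finally, the image of an $L$-bi-Lipschitz map $h:\R^N\supset B(x,r)\to\R^N$ contains $B(h(x),r/L)$.

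\begin{lem}\label{complement}
Let $0\ne g\in\m_n$ and $d(x)=\dist(x,V(g))$. Near the origin:

(i) $d\,|Dg|\lesssim|g|$;

(ii) for some $c\in(0,1)$, every small ball $B(x,r)$ contains a point with $d\ge cr$;

(iii) for each $M$ there is $M'$ such that points $x,x'\notin V(g)$ with $|x-x'|\le M\min(d(x),d(x'))$ can be joined by a path with $\int ds/d\le M'$.
\end{lem}

\begin{proof}
Let $x_\nu\to0$, $r_\nu\to0$, and let $k$ be the multiplicity of $g$. The Taylor polynomial of degree $k$ of $\xi\mapsto g(x_\nu+r_\nu\xi)$ has norm $\gtrsim r_\nu^k$, and the remainder is $O(r_\nu^{k+1})$ on bounded sets. After division by this norm, a subsequence converges to a polynomial $P\neq0$.

Apply this to a sequence of counterexamples. For (i) take $r_\nu=d(x_\nu)$. Then $P(0)\ne0$, and $d|Dg|/|g|$ tends to $|DP(0)|/|P(0)|$. For (ii) use a point of the unit ball outside $V(P)$. For (iii) take $r_\nu=\min(d(x_\nu),d(x'_\nu))$. The two points have limits outside $V(P)$, and these can be joined by a path missing $V(P)$. Each case gives a contradiction.
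\end{proof}

\section{Bi-Lipschitz invariance of multiplicity two and corank}\label{corank}

\begin{thm}\label{thm_corank}
A hypersurface germ which is outer equivalent to a double point is a double point of the same rank and corank.
\end{thm}

\begin{proof}
Let the double point have rank $p$ and corank $n$. Both germs have the same dimension, so both lie in $\C^{n+p}$. Let $P$ be the initial form of a reduced equation of the other germ. If $p\le2$, Theorem \ref{known} shows that $P$ is the square of a linear form ($p=1$) or a product of two independent linear forms ($p=2$).

If $p\ge3$, the same theorem reduces us to the following claim: a reduced homogeneous polynomial $P$ with $V(P)$ outer equivalent to $X_0=\C^n\times V(Q)$ is a quadratic form of rank $p$. The singular set $S$ of $V(P)$ is a cone outer equivalent to $\C^n$, hence a linear space of dimension $n$. So it suffices to show that $e=\deg P$ equals $2$.

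Let $T\subset S$ be the space of translations preserving $P$. We argue by induction on $k=n-\dim T$. For $y\in S\setminus T$, the germ $(V(P),y)$ is outer equivalent to $(X_0,0)$. The initial form of $P$ at $y$ therefore satisfies the hypotheses of the claim. By Euler's identity it is invariant under $T+\C y$. By induction, the Hessian of $P$ at $y$ has rank $p$, and so has kernel $S$.

Suppose $k\ge2$. The determinant of this Hessian on a fixed complement of $S$ is a form of degree $p(e-2)$ on $S/T$ with no zero outside $0$. Hence $e=2$.

Suppose $k\le1$. Then $P$ defines a projective hypersurface $W\subset\mathbb P(\C^{n+p}/T)$ of dimension $m=k+p-2\ge1$, with $k$ nodes and no other singular point. Let $K$ be the link of the cone over $W$. Comparing local homology at the origin, we see that the reduced homology of $K$ is that of the link of $V(Q)$, shifted up by $2k$. The latter link is an $S^{p-2}$-bundle over $S^{p-1}$, so $b_m(K)\le1-k$. The Gysin sequence of $K\to W$ gives $b_m(W)-b_{m-2}(W)\le1-k$.

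Let $W'$ be a nearby smooth hypersurface. Smoothing a node raises $b_m$ by at most one, and $b_{m-2}(W')=b_{m-2}(W)$ by the Lefschetz theorem. Thus
$$1\ge b_m(W')-b_{m-2}(W')=\frac{(e-1)^{m+2}+(-1)^m(e-1)}{e}\ge(e-1)(e-2).$$
As $V(P)$ is singular, $e=2$.
\end{proof}

\section{Gluing of bi-Lipschitz maps}\label{gluing}

Fix a subspace $E=\R^a\times\{0\}\subset\R^N$. Call a map $h$ \emph{admissible} if $h(w)\in E\Leftrightarrow w\in E$. In this section all constants depend only on $N$ and $L$.

\subsection{An extension lemma}
The next statement is a form of Sullivan's theorem \cite{Sul}; see Tukia--V\"ais\"al\"a \cite{TV} for quantitative versions and Luukkainen \cite{Luu} for versions respecting a submanifold. Those proofs use hyperbolic manifolds. We obtain the precise statement we need from the wrapping device of topological deformation theory (see Siebenmann \cite{Sie}), by letting the period tend to zero.

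\begin{lem}\label{extension}
For each $L\geq1$ there is $C$ with the following property. Let $A\subset\R^N$, $r>0$ and $\delta\le1/C$. Let $h:N_r(A)\to\R^N$ be admissible and $L$-bi-Lipschitz, with $|h-\id|\le\delta r$. Then there is an admissible $C$-bi-Lipschitz homeomorphism $H$ of $\R^N$ with $H=h$ on $A$ and $|H-\id|\le C\delta r$.
\end{lem}

\begin{proof}
Put $\eta=1/(300N)$ and rescale so that $r=2/\eta+10N$. Define
$$t(w)=\min\bigl(1,\max(0,2-\eta\dist(w,A))\bigr),\qquad \Omega=\{t>0\}.$$
Let $\beta$ vanish outside $(1/2,2)$, be linear on $[1/2,1]$ and on $[1,2]$, and satisfy $\beta(1)=1$. The functions $\beta_j=\beta(2^jt)$, $j\ge0$, have sum $1$ on $\Omega$.

Let $\chi$ be $0$ on $(-\infty,1/3]$, $1$ on $[2/3,\infty)$, and linear in between. For $k\in\Z$ consider the triple of functions
$$T_k=\bigl(\tau-k,\ \ \tau-k-1+\chi(\tau-k),\ \ \tau-k-1\bigr),\qquad \tau\in I_k=(k-\tfrac13,k+\tfrac43).$$
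They are bounded by $2$ and have slopes in $[1,4]$. Only consecutive intervals $I_k$ meet. On $I_{k-1}\cap I_k$, the first two entries of $T_{k-1}$ agree, and the last two entries of $T_k$ agree. In both cases the remaining entry is $\tau-k$.

\emph{Local definition.} Let $w_0\in\Omega$, $t_0=t(w_0)$ and $B=B(w_0,t_0/100)$. Let $J$ be the set of $j\ge1$ with $\beta_j\not\equiv0$ on $B$. For these $j$ we have $0.49<2^jt_0<2.03$, so $\#J\le3$. For $1\le i\le N$ and $j\in J$, fix $k_{ij}$ such that $2^jw_i\in I_{k_{ij}}$ on $B$. Each choice $\gamma=(\gamma_{ij})$ of one entry from every $T_{k_{ij}}$ defines a map $\alpha_\gamma:B\to N_r(A)$ by
$$\alpha_\gamma(w)_i=w_i+\sum_{j\in J}\beta_j(w)\,\gamma_{ij}(2^jw_i).$$
Note that $1/(2t)\le\sum_{j\ge0}2^j\beta_j\le2/t$, and that $\beta_j$ is $2^{j+1}\eta$-Lipschitz. So $t_0(\alpha_\gamma(w)-\alpha_\gamma(w'))$ is the image of $w-w'$ under a diagonal matrix with entries in $[1/3,10]$, up to an error of at most $|w-w'|/12$. Hence $t_0\alpha_\gamma$ is $11$-bi-Lipschitz. For small $\delta$, the map
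$$h_\gamma=\alpha_\gamma^{-1}\circ h\circ\alpha_\gamma$$
is therefore defined on $\frac12B$, is uniformly bi-Lipschitz, and moves points by $O(\delta t_0)$.

The family $(h_\gamma)$ has one index with three values for each pair $(i,j)$. Eliminate these indices in lexicographic order. At each step, for fixed values of the remaining indices, replace the three maps $u_1,u_2,u_3$ by $u_1\circ u_2^{-1}\circ u_3$. The result $H_{w_0}$ is a word of length at most $3^{3N}$ in the $h_\gamma^{\pm1}$. For small $\delta$ it is defined on $\frac14B$, is uniformly bi-Lipschitz, and moves points by $O(\delta t_0)$.

\emph{The local definitions agree.} Let $w$ lie in two such quarter balls. For small $\delta$, the two values at $w$ depend only on the restrictions of the $\alpha_\gamma$ to $B(w,t(w)/500)$. On this ball there are three possibilities for a pair $(i,j)$.
\begin{itemize}
\item $\beta_j\equiv0$. Then $u_1=u_2=u_3$ when this index is eliminated, so it can be omitted.
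\item The two constructions use the same triple.
\item They use $T_{k-1}$ and $T_k$. Then $u_1=u_2$ in one and $u_2=u_3$ in the other, so both amount to setting $\gamma_{ij}=\tau-k$.
\end{itemize}
After these cancellations the two words are identical. We obtain a map $H$ on $\Omega$, which we extend by the identity.

\emph{Properties.} If $w_0\in A$ then $J=\emptyset$, so $H=h$ on $A$. We have $|H-\id|\lesssim\delta t$. If $t(w)\ge t(w')$, then either $|w-w'|<t(w)/400$ and the local estimate applies, or both points move by at most $|w-w'|/4$. So $H$ is uniformly bi-Lipschitz, and hence onto.

If $w_0\in E\cap\Omega$ and $i>a$, then $2^jw_i\in I_{-1}\cap I_0$ on $B$, so we may set $\gamma_{ij}=\tau$. Then $\alpha_\gamma(w)_i$ is a positive multiple of $w_i$, and $H$ is admissible on $\frac14B$. Every $w\in\Omega$ with $w\in E$ or $H(w)\in E$ lies in such a ball. Thus $H$ is admissible.
\end{proof}

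\subsection{A criterion for ambient equivalence}
Let $V,V'$ be set germs in $(\R^N,0)$. Call a map $h$ \emph{compatible} if $h(w)\in V'\Leftrightarrow w\in V$. Let $\psi:(\R^N,0)\to(\R^N,0)$ be any map germ, possibly discontinuous, and let $\rho\ge0$ be $1$-Lipschitz with $\rho(0)=0$. An \emph{$(L,\delta)$-model} at a point $x$ with $\rho(x)>0$ is a pair of $L$-bi-Lipschitz maps $\kappa,h:B(x,\rho(x))\to\R^N$ such that
$$\kappa(w)\in E\Leftrightarrow w\in V,\qquad h\text{ is compatible},\qquad|h-\psi|\le\delta\rho(x).$$

\begin{thm}\label{glue}
For each $L$ there is $C$ such that the following holds for $\delta\le1/C$. Suppose that, near $0$, there is an $(L,\delta)$-model at every point of $\{\rho>0\}$, that $\psi$ is compatible on $\{\rho=0\}$, and that
\begin{equation}\label{coarse}
L^{-1}|x-x'|-\Delta\le|\psi(x)-\psi(x')|\le L|x-x'|+\Delta
\end{equation}
with $\Delta=\delta(\rho(x)+\rho(x'))$. Then there is a compatible bi-Lipschitz homeomorphism germ $h$ with $|h-\psi|\le C\delta\rho$.
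\end{thm}

\begin{proof}
We glue a bounded number of families of disjoint balls, in the manner of Tukia and V\"ais\"al\"a \cite{TV2}. First, since $\rho$ is $1$-Lipschitz, \eqref{coarse} implies:

$(*)$ Given $c,C'>0$, if $\delta$ is small and $|H-\psi|\le C'\delta\rho$, then $H$ satisfies the $2L$-bi-Lipschitz inequalities on all pairs with $|x-x'|\ge c\rho(x)$.

Let $U$ be a small ball about $0$. Choose a maximal family of points $x_i\in U\cap\{\rho>0\}$ such that the balls $B(x_i,r_i/4)$ are disjoint, where $r_i=\rho(x_i)/100$. The balls $B_i=B(x_i,r_i)$ cover $U\cap\{\rho>0\}$. If $10B_i$ meets $10B_j$, then $9/11\le r_i/r_j\le11/9$. By comparing volumes, we can give the indices colours $1,\dots,q=q(N)$ so that the balls $10B_i$ of each colour are disjoint. Let $(\kappa_i,h_i)$ be a model at $x_i$.

Let $W_m$ be the union of the balls $(2-m/q)B_i$ of colour $\le m$; in particular $W_0=\emptyset$. We construct by induction compatible, uniformly bi-Lipschitz maps $H_m$ on $W_m$ with $|H_m-\psi|\lesssim\delta\rho$.

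Given $H_{m-1}$, let $W'$ be the union of the balls $(2-\frac mq+\frac1{2q})B_j$ of colour $<m$. For $i$ of colour $m$, put $A_i=W'\cap3B_i$. Then $N_{r_i/(4q)}(A_i)\subset W_{m-1}\cap4B_i$. On the latter set $|H_{m-1}-h_i|\lesssim\delta r_i$. So $k_i=h_i^{-1}\circ H_{m-1}$ is defined there, is uniformly bi-Lipschitz, and moves points by $O(\delta r_i)$.

The map $\kappa_ik_i\kappa_i^{-1}$ is admissible and is defined on the $r_i/(4qL)$-neighbourhood of $\kappa_i(A_i)$. Apply Lemma \ref{extension} and conjugate back. This gives a uniformly bi-Lipschitz map $\hat k_i$ on $3B_i$ which equals $k_i$ on $A_i$, moves points by $O(\delta r_i)$, and preserves $V$ and its complement.

The maps $H_{m-1}$ on $W'$ and $h_i\circ\hat k_i$ on the balls $3B_i$ agree on overlaps. Let $H_m$ be their union, restricted to $W_m$. It is compatible and $|H_m-\psi|\lesssim\delta\rho$. For each $x\in W_m$, the ball $B(x,\rho(x)/(300q))$ lies in $W'$ or in one of these balls $3B_i$. By $(*)$, $H_m$ is uniformly bi-Lipschitz.

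Finally put $h=H_q$ on $U\cap\{\rho>0\}$ and $h=\psi$ on the rest of $U$. By $(*)$ again, $h$ is bi-Lipschitz.
\end{proof}

\section{Bi-Lipschitz type of the residual parts}\label{residual}

Let $F=f+Q$ and $G=g+Q$ define double points in $\C^n\times\C^p$, with $f,g\in\m_n^3$. The singularities need not be isolated.

\begin{thm}\label{thm_residual}
If $V(F)$ and $V(G)$ are outer equivalent, then $f$ and $g$ are contact equivalent.
\end{thm}

Fix an $L$-bi-Lipschitz homeomorphism germ $\varphi:V(G)\to V(F)$. We first show that the metric detects the size of the gradient.

\begin{lem}\label{gradient}
On $V(G)$ we have $|DF\circ\varphi|\sim|DG|$.
\end{lem}

\begin{proof}
By symmetry it is enough to exclude a sequence $w_\nu\to0$ with $|DF(\varphi(w_\nu))|>\nu|DG(w_\nu)|$. Since $G$ is reduced, we may perturb $w_\nu$ so that $r_\nu=|DG(w_\nu)|>0$. Along a subsequence,
$$\frac{G(w_\nu+r_\nu\xi)}{r_\nu^2}\to\ell(\xi)+Q(\xi_z),\qquad
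\frac{F(\varphi(w_\nu)+r_\nu\xi)}{r_\nu|DF(\varphi(w_\nu))|}\to\ell'(\xi),$$
where $\ell,\ell'$ are non-zero linear forms. Rescaling $\varphi$ and $\varphi^{-1}$ in the same way, we obtain a bi-Lipschitz homeomorphism of the whole quadric $V(\ell+Q)$ onto a hyperplane.

If $p\ge2$, a further rescaling at infinity makes the singular cone $\C^n\times V(Q)$ outer equivalent to a hyperplane, contrary to Theorem \ref{known}(i). If $p=1$, the quadric is affinely equivalent to $\{z^2=1\}$ or to $\{z^2=x_1\}$. The first is disconnected. In the second, the points $(t^2,0,\dots,0,\pm t)$, $t>0$, are at distance $2t$. A path joining them passes through a point with $\operatorname{Re}z=0$, hence $x_1\le0$, and has length at least $t^2$. This is impossible for large $t$.
\end{proof}

Put $\sigma_g=(|g|+|Dg|^2)^{1/2}$, and define $\sigma_f$ likewise. For $0<\varepsilon\le1/2$ put
$$\rho_\varepsilon=\bigl(\varepsilon^{-2}|g|+\varepsilon^{-4}|Dg|^2\bigr)^{1/2},\qquad\text{so that}\qquad\sigma_g\le\varepsilon\rho_\varepsilon\le\varepsilon^{-1}\sigma_g .$$
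Since $f,g\in\m_n^3$, there is a ball $U_\varepsilon$ about $0$ on which $|D^2f|,|D^2g|\le\varepsilon^3$. There
$$|D(\rho_\varepsilon^2)|\le(\varepsilon^{-2}+2\varepsilon^{-1})|Dg|\le2\rho_\varepsilon ,$$
so $\rho_\varepsilon$ is $1$-Lipschitz on $U_\varepsilon$. Similarly $\sigma_f$ and $\sigma_g$ are $1$-Lipschitz near $0$.

For each $x$ choose a square root of $-g(x)$, and let $\psi(x)$ be the $\C^n$-component of $\varphi(x,\sqrt{-g(x)},0,\dots,0)$. Define $\psi'$ in the same way from $f$ and $\varphi^{-1}$.

\begin{lem}\label{psi}
The map $\psi$ satisfies \eqref{coarse} with $\Delta\lesssim\sigma_g(x)+\sigma_g(x')$. Moreover
$$|\psi'\circ\psi-\id|\lesssim\sigma_g,\qquad\sigma_f\circ\psi\sim\sigma_g .$$
The symmetric statements hold for $\psi'$.
\end{lem}

\begin{proof}
At the chosen point above $x$ we have $|z|\le\sigma_g(x)$ and $|DG|\le2\sigma_g(x)$. On $V(F)$ we have $|f|\le|z|^2$, so $|DF|^2\ge\sigma_f^2+|z|^2$. By Lemma \ref{gradient}, the image $(\psi(x),\zeta)$ of the chosen point satisfies $\sigma_f(\psi(x))+|\zeta|\lesssim\sigma_g(x)$. As $\varphi$ is $L$-bi-Lipschitz, this proves everything except the lower bound for $\sigma_f\circ\psi$. With $x'=\psi'(\psi(x))$,
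$$\sigma_g(x)\le\varepsilon\rho_\varepsilon(x)\le\varepsilon^{-1}\sigma_g(x')+\varepsilon|x-x'|\le C\varepsilon^{-1}\sigma_f(\psi(x))+C\varepsilon\sigma_g(x).$$
Here $C$ does not depend on $\varepsilon$. Take $\varepsilon<1/(2C)$.
\end{proof}

We now use Section \ref{gluing} with $V=V(g)$, $V'=V(f)$, and $E$ a complex hyperplane.

\begin{lem}\label{models}
Let $\delta>0$. For every sufficiently small $\varepsilon$, and $\rho=\rho_\varepsilon$, there is a $(2L,\delta)$-model at every point of $\{\rho>0\}$ close enough to $0$.
\end{lem}

\begin{proof}
Otherwise there are $\varepsilon_\nu\to0$ and points $x_\nu$ without a model, with $B(0,\nu|x_\nu|)\subset U_{\varepsilon_\nu}$ and $\nu|x_\nu|\to0$. Put $r_\nu=\rho_{\varepsilon_\nu}(x_\nu)\le|x_\nu|$, $y_\nu=\psi(x_\nu)$, and
$$g_\nu(\xi)=\frac{g(x_\nu+r_\nu\xi)}{(\varepsilon_\nu r_\nu)^2},\quad
f_\nu(\xi)=\frac{f(y_\nu+r_\nu\xi)}{(\varepsilon_\nu r_\nu)^2},\quad
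\psi_\nu(\xi)=\frac{\psi(x_\nu+r_\nu\xi)-y_\nu}{r_\nu}.$$
We have $|g_\nu(0)|+|Dg_\nu(0)|^2=1$. On any bounded set, for large $\nu$, we also have $|D^2f_\nu|,|D^2g_\nu|\le\varepsilon_\nu$. By Lemma \ref{psi}, on such a set $\psi_\nu$ is $L$-bi-Lipschitz up to an error $O(\varepsilon_\nu)$, and
\begin{equation}\label{compare}
|f_\nu\circ\psi_\nu|+\varepsilon_\nu^2|Df_\nu\circ\psi_\nu|^2\sim|g_\nu|+\varepsilon_\nu^2|Dg_\nu|^2
\end{equation}
with constants independent of $\nu$ and of the set.

Along a subsequence, $g_\nu$ converges to an affine function $g_\infty\not\equiv0$, and $\psi_\nu$ to an $L$-bi-Lipschitz homeomorphism $h_\infty$ of $\C^n$. Evaluate \eqref{compare} at $n+1$ points whose images under $h_\infty$ are affinely independent. This bounds the affine parts of the $f_\nu$. So we may assume that $f_\nu$ converges to an affine function $f_\infty$, and then $|f_\infty\circ h_\infty|\sim|g_\infty|$ on $\C^n$.

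If $g_\infty$ is constant, both limits are non-zero constants. For large $\nu$ a model on the unit ball is given by $h_\infty$ and a translation moving the ball off $E$. Otherwise both limits are non-constant. Choose $v$ with $Dg_\infty(v)=1$ and put $\theta_\nu=\id+(g_\nu-g_\infty)v$. Then $g_\nu=g_\infty\circ\theta_\nu$, and $\theta_\nu\to\id$ in $C^1$ on bounded sets. Similarly $f_\nu=f_\infty\circ\theta'_\nu$. For large $\nu$ a model is given by $h=(\theta_\nu')^{-1}\circ h_\infty\circ\theta_\nu$, with $\kappa$ equal to $\theta_\nu$ followed by an isometry taking $V(g_\infty)$ to $E$. Scaling back contradicts the choice of $x_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_residual}]
Choose $\delta$ small, and then $\varepsilon$ small, and put $\rho=\rho_\varepsilon$. On $\{\rho=0\}$ both $g$ and $f\circ\psi$ vanish. By Lemmas \ref{psi} and \ref{models}, Theorem \ref{glue} applies. It gives a bi-Lipschitz germ $h$ with $h(V(g))=V(f)$ and $|h-\psi|\le\rho/(4L)$.

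Let $y=h(x)$ and $x'=\psi'(y)$. By Lemma \ref{psi}, for a constant $C$ independent of $\varepsilon$,
$$|x-x'|\le L|y-\psi(x)|+C\sigma_g(x)+C\sigma_f(y)\le\tfrac12\rho(x)+C\sigma_f(y),$$
provided $\varepsilon$ was chosen below $1/(4C)$. From now on constants may depend on $\varepsilon$, so $\rho\sim\sigma_g$. We get $\frac12\rho(x)\le\rho(x')+C\sigma_f(y)\lesssim\sigma_f(y)$. Also $\sigma_f(y)\le\sigma_f(\psi(x))+\rho(x)\lesssim\sigma_g(x)$. Thus $\sigma_f\circ h\sim\sigma_g$.

This relation and $h(V(g))=V(f)$ are symmetric in $f$ and $g$, so it remains to deduce from them that $|f\circ h|\lesssim|g|$. Where $|g|\ge|Dg|^2$, we have $|f\circ h|\le(\sigma_f\circ h)^2\lesssim|g|$. At any other point $x$, apply Rouch\'e's theorem on the complex line through $x$ in the direction $\overline{\nabla g(x)}$. It gives a zero $x_0$ of $g$ with
$$|x-x_0|\le2|g(x)|/|Dg(x)|\le2|Dg(x)|.$$
On the segment from $h(x)$ to $h(x_0)\in V(f)$ we have $|Df|\le\sigma_f\lesssim|Dg(x)|$. Hence $|f(h(x))|\lesssim|Dg(x)|\,|x-x_0|\lesssim|g(x)|$.
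\end{proof}

\section{Suspension of contact equivalences}\label{suspension}

Let $f,g\in\m_n^3$ be non-zero. We call a contact equivalence $h$ \emph{coherent} if $(f\circ h)/g$ or $(f\circ h)/\bar g$ has a continuous logarithm on the complement of $V(g)$ in some neighbourhood of $0$.

The first integral cohomology group of this local complement is free on the classes $[g_i]$ of the irreducible factors of $g$, seen as maps to $\C^*$. Since $h$ matches components and their meridians, $h^*[f_i]=\epsilon_i[g_i]$ with $\epsilon_i=\pm1$. Corresponding factors have equal exponents, because $|f\circ h|\sim|g|$. So $h$ is coherent exactly when all the $\epsilon_i$ are equal.

\begin{lem}\label{coherent}
If $V(g)$ is irreducible, or $g$ has an isolated critical point, then $h$ is coherent.
\end{lem}

\begin{proof}
The only case with more than one component is that of a reduced plane curve. Let $\deg h=\pm1$ be the local degree. The restriction of $h$ to the $i$-th branch has degree $\epsilon_i\deg h$. Linking numbers of distinct branches are positive, so $\epsilon_i\epsilon_j\deg h=1$ for $i\ne j$. If the signs are not all equal, then $\deg h=-1$ and there are exactly two branches. One of them is singular, as $g\in\m_2^3$.

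Then $h$ identifies the group and peripheral structure of a non-trivial algebraic knot with those of the mirror image of an algebraic knot. These data determine the knot \cite{Wal}. But non-trivial algebraic knots are closed positive braids, so their signatures are non-zero and all have the same sign \cite{Rud}. Taking the mirror image reverses the signature, a contradiction.
\end{proof}

\begin{thm}\label{thm_suspension}
If there is a coherent contact equivalence $h$ between $f$ and $g$, then $F=f+Q$ and $G=g+Q$ are contact equivalent.
\end{thm}

\begin{proof}
Replacing $g(x)$ by $\overline{g(\bar x)}$ does not change the contact class of $G$. So we may assume that $f\circ h=e^{a+i\theta}g$ outside $V(g)$, with $a,\theta$ real and continuous, and $a$ bounded. Put
$$d(x)=\dist(x,V(g)),\qquad b=\min(|Dg|,|Df\circ h|).$$
The function $b$ is Lipschitz. Taylor's formula and Lemma \ref{complement}(i), applied to both $f$ and $g$, give
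\begin{equation}\label{basic}
|g|\lesssim d(b+d),\qquad|Dg|+|Df\circ h|\lesssim b+d,\qquad|Da|+|D\theta|\lesssim1/d .
\end{equation}

\emph{Step 1: changing the quadratic term.} For a small $\eta>0$ let $P(x,z)=\eta\,b(x)Q(z)/|z|$, with $P(x,0)=0$, and let $F_h=f\circ h+Q$. We claim that
\begin{equation}\label{step1}
G+P=G\circ\Phi_1,\qquad F_h+P=F\circ\Phi_2
\end{equation}
for bi-Lipschitz germs $\Phi_1,\Phi_2$.

We have $|P|\le\eta|DG|^2$ and $|DP|\lesssim\eta|DG|$. Where $DG\ne0$, Taylor's formula turns the equation $G(w+s\overline{\nabla G(w)})=G(w)+P(w)$ into
$$s+s^2K(w,s)=P/|DG|^2 .$$
Here $K$ and $\partial_sK$ are bounded for $|s|\le1$, and $|D_wK|\lesssim1/|DG|$. By contraction there is a solution with $|s|\lesssim\eta$ and $|Ds|\lesssim\eta/|DG|$. The field $s\overline{\nabla G}$, extended by zero to the critical set, is thus $O(\eta)$-Lipschitz. Take $\Phi_1=\id+s\overline{\nabla G}$. For $\Phi_2$, apply the same argument to $F$ and $P\circ(h^{-1}\times\id)$, and compose with $h\times\id$. We now fix $\eta$, and let constants depend on it.

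\emph{Step 2: extending the logarithm.} Give $\{(x,r):r>0\}$ the hyperbolic metric $(|dx|^2+dr^2)/r^2$. We claim that $(x,r)\mapsto\theta(x)$ is Lipschitz for the hyperbolic distance on the subset $\{r\le d(x)\}$, with $x$ near $0$.

For points at distance $l\le1/10$ this follows from \eqref{basic}. Otherwise cut the geodesic between them into $O(l)$ arcs of length at most $1$, with endpoints $(x_k,r_k)$. By Lemma \ref{complement}(ii), choose $x_k'\in B(x_k,r_k)$ with $d(x'_k)\ge cr_k$, taking $x'_k=x_k$ at the two ends. By Lemma \ref{complement}(iii) and \eqref{basic}, $|\theta(x'_k)-\theta(x'_{k+1})|\lesssim1$. This proves the claim.

By McShane's theorem the function has an extension $\Theta(x,r)$ with $r|D\Theta|\lesssim1$. Choose a Lipschitz function $\chi:[0,\infty]\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ near $\infty$, with $|t\chi'(t)|\sup|a|\le1/2$. For a large constant $M$ put
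$$\Lambda(x,r)=a(x)\,\chi\Bigl(\frac r{Md(x)}\Bigr)+i\,\Theta\Bigl(x,\frac rM\Bigr).$$
Then $f\circ h=e^\Lambda g$ for $r\le Md(x)$. With constants independent of $M$,
\begin{equation}\label{lambda}
|\operatorname{Re}\Lambda|\lesssim1,\quad r|\partial_r\operatorname{Re}\Lambda|\le\tfrac12,\quad r|\partial_r\Lambda|\lesssim1,\quad r|D_x\Lambda|\lesssim M .
\end{equation}

\emph{Step 3: moving the variable $z$.} Define a homeomorphism $T(x,z)=(x,\zeta)$ by
$$r=|z|,\qquad R^2=r^2+\eta\,b(x)\,r,\qquad\zeta=(R/r)z .$$
Then $G\circ T=G+P$ and $F_h\circ T=F_h+P$. Regard $r$, and hence $\Lambda$, as a function of $x$ and $R=|\zeta|$. We have $1\le\partial\log r/\partial\log R\le2$ and $|D_xr|\lesssim1$. Put
$$\mu=(g-e^{-\Lambda}f\circ h)/R^2 .$$
It vanishes for $r\le Md$. For $r\ge Md$, \eqref{basic} gives $|g|/R^2\lesssim d/r\le1/M$. Together with \eqref{basic} and \eqref{lambda}, this yields
$$|\mu|+R|D_\zeta\mu|\lesssim1/M,\qquad|D_x\mu|\lesssim1/r .$$
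For large $M$, the small root $s$ of $2s+s^2\overline{Q(\zeta)}/R^2=\mu$ satisfies the same estimates, and $Q(\zeta+s\bar\zeta)=Q(\zeta)+\mu R^2$. Define
$$\Psi(x,\zeta)=\bigl(x,\ e^{\Lambda/2}(\zeta+s\bar\zeta)\bigr),\qquad\Psi(x,0)=(x,0).$$
Then $F_h\circ\Psi=e^\Lambda G$ for $\zeta\ne0$. So $|F_h\circ\Psi|\sim|G|$ everywhere.

It remains to show that $\widetilde\Psi=T^{-1}\Psi T$ is bi-Lipschitz, for then \eqref{step1} gives $|F\circ\Phi_2\circ\widetilde\Psi|\sim|G\circ\Phi_1|$. Fix $x$, and denote restriction to the fibre over $x$ by a subscript. The map $\zeta\mapsto e^{\Lambda/2}\zeta$ changes $\log R$ by a bounded function of slope at most $1/2$, and rotates each sphere by an angle which is Lipschitz in $\log R$. It is therefore bi-Lipschitz, uniformly in $x$ and $M$. The term $e^{\Lambda/2}s\bar\zeta$ is $O(1/M)$-Lipschitz. Fix $M$ so large that $\Psi_x$ is uniformly bi-Lipschitz.

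As $\Psi_x(0)=0$, the map $\Psi_x$ distorts both $|\zeta|$ and the metric $|d\zeta|/|\zeta|$ by a bounded factor. The radial maps $T_x^{\pm1}$ distort this logarithmic metric by a factor of at most $2$. Hence $\widetilde\Psi_x$ distorts $|z|$ and $|dz|/|z|$, and so $|dz|$, by a bounded factor. It is therefore uniformly bi-Lipschitz near $0$. Finally, when $x$ moves at unit speed, each of $T_x$, $\Psi_x$, $T_x^{-1}$ moves the image of a fixed point at speed $O(1/r)$ in the logarithmic metric. So $\widetilde\Psi_x(z)$ is uniformly Lipschitz in $x$, and $\widetilde\Psi$ is bi-Lipschitz.
\end{proof}

\section{Classification of double points}\label{classification}

\subsection{The inner metric}

\begin{lem}\label{lne}
On a double point of rank at least two, the inner and outer distances are comparable.
\end{lem}

\begin{proof}
Write the equation as $G=uv-k(y)$, with $k$ of order at least two. Let $w,w'\in V(G)$ be near $0$, and $r=|w-w'|>0$. If $r\le c|DG(w)|$ for a small constant $c$, the implicit function theorem gives a path in $V(G)$ of length at most $2r$ between them.

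Otherwise $|u|,|v|,|Dk|\le Cr$ along the segment $[w,w']$. Keeping $y$ fixed, join $w$ inside $V(G)$ to the point with $u=Cr$. If $u\ne0$, increase $|u|$ radially and then rotate $u$. If $u=0$, first move $v$ to $0$ and then increase $u$. This path has length $\lesssim r$. Do the same for $w'$. Then move $y$ along a segment, with $u=Cr$ and $v=k(y)/u$. The last path also has length $\lesssim r$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $F,G\in\m_N$ be reduced. Suppose that $V(G)$ is a double point, and either that its singularity is isolated or that its residual part has an irreducible zero set. The following are equivalent:
\begin{enumerate}
\item $V(F)$ and $V(G)$ are outer equivalent;
\item $V(F)$ and $V(G)$ are ambient equivalent;
\item $F$ and $G$ are contact equivalent;
\item $V(F)$ is a double point of the same corank as $V(G)$, and the residual parts are contact equivalent.
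\end{enumerate}
If both germs are double points of rank at least two, these conditions are also equivalent to
\begin{enumerate}
\item[(5)] $V(F)$ and $V(G)$ are inner equivalent.
\end{enumerate}
The implication $(1)\Rightarrow(4)$ holds for every double point $V(G)$.
\end{thm}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Theorems \ref{thm_corank} and \ref{thm_residual} give $(1)\Rightarrow(4)$. The implication $(4)\Rightarrow(3)$ is trivial if the residual parts vanish, and otherwise follows from Lemma \ref{coherent} and Theorem \ref{thm_suspension}. Lemma \ref{lne} gives $(1)\Leftrightarrow(5)$.
\end{proof}

\begin{cor}\label{stable}
For $f,g\in\m_n^2$ with isolated critical points, the following are equivalent:
\begin{enumerate}
\item $f$ and $g$ are contact equivalent;
\item $V(f+z^2)$ and $V(g+z^2)$ are outer equivalent;
\item $V(f+uv)$ and $V(g+uv)$ are inner equivalent.
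\end{enumerate}
For $n=2$, they hold if and only if the curves $V(f)$ and $V(g)$ have the same embedded topological type.
\end{cor}

\begin{proof}
Contact equivalence preserves multiplicity. So (1) holds if and only if $f$ and $g$ have the same corank and contact equivalent residual parts. This is Theorem \ref{main} in multiplicity two, and is trivial in higher multiplicity or if $n=1$. Adding squares changes neither the corank nor the residual part, so Theorem \ref{main} gives the same criterion for (2) and (3). The last assertion is the contact classification of plane germs \cite{BFG}.
\end{proof}

The corollary has no topological analogue. Du Bois and Michel \cite{DM} found plane curves of different topological types with isomorphic Seifert forms. After adding two squares, they have the same embedded topological type \cite{Dur}. By Corollary \ref{stable}, the resulting threefolds are not even inner equivalent.

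Finally, some hypothesis on $V(G)$ is needed for $(1)\Rightarrow(2)$.

\begin{example}
Let $l_1,\dots,l_8$ be linear forms on $\C^3$ defining the MacLane arrangement, and let $l_i^*$ have the conjugate coefficients. By Rybnikov \cite{Ryb}, no isomorphism between the fundamental groups of the two projective complements induces the identity on first homology, where homology groups are identified by the numbered meridians. Put
$$a(x,y)=\prod_{i}l_i(x)^i\,l_i(y)^{8+i},\qquad a'(x,y)=\prod_il_i(x)^i\,l_i^*(y)^{8+i},$$
and consider the double points $X=V(z(z-a))$ and $X'=V(z(z-a'))$ in $\C^7$. The distance between $(w,0)$ and $(w',a(w'))$ is comparable to $|w-w'|+|a(w)|$, and $|a'(x,\bar y)|=|a(x,y)|$. So $(x,y)\mapsto(x,\bar y)$, applied on each sheet, is an outer equivalence.

Suppose there is an ambient equivalence. Composing with $z\mapsto a'-z$ if necessary, we may assume that it preserves $\{z=0\}$. Its restriction $h$ satisfies $|a'\circ h|\sim|a|$, as these functions measure the distance to the other sheet. Also $h^*[a']=\epsilon[a]$ with $\epsilon=\pm1$, since $[a]$ is the restriction of a generator of $H^1$ of the complement of that sheet. The exponents are distinct, so $h$ respects the numbering of the sixteen hyperplanes and multiplies all meridians by $\epsilon$.

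At a general point $(0,y)$, $h$ induces an automorphism of the fundamental group of $\C^3\setminus V(\prod l_i)$. At a general point $(x,0)$, it induces an isomorphism from this group to that of $\C^3\setminus V(\prod l_i^*)$. Both act by $\epsilon$ on homology, so their composite acts by the identity. Restrict it to the kernels of $[l_1]$ and $[l_1^*]$, which are the groups of the projective complements. This contradicts Rybnikov's theorem.
\end{example}

\end{document}
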